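\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\f}{{\mathbb F}_p}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{headed}[1]{\par\medskip\noindent{\bf #1 }}{\par\medskip}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1 }}%
{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Ranks of Iwasawa Modules by a Trace Calculation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a torsion free, pro-$p$, $p$-adic Lie group, and let
\[
\Lambda(G)=\varprojlim\,\z_p[G/V]
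\]
be its Iwasawa algebra, $V$ ranging over the open normal subgroups.
Howson \cite[Theorem 1.1]{Ho} showed that the rank of a finitely generated
$\Lambda(G)$--module $M$ is the alternating sum of the $\z_p$--ranks of the
groups $H_i(G,M)$. We give an elementary proof of this theorem, for all such
$G$ and all primes $p$.

Howson's deduction takes only a few lines, because the difficulty lies in
the fact she quotes, that $\Lambda(G)$ has finite global dimension. This
combines three theorems. Lazard \cite{La} bounds the cohomological dimension
of a small open subgroup. Serre \cite{Se}, using Steenrod powers to make a
product of Bocksteins vanish, carries the bound up to $G$. Brumer \cite{Bru}
converts it into a bound for the ring. The definition of the rank needs a
fourth theorem, Neumann's \cite{Ne}, that $\Lambda(G)$ is a domain. The later
treatments of these ranks known to us, such as \cite[\S6]{FL}, also pass
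through finite global dimension. Serre's theorem has since been reproved by
Haran \cite{Ha} and by Aljadeff \cite{Al}. Aljadeff's work is the closest to
ours. He shows that a profinite $\Lambda(G)$--module which is projective over
an open subgroup is projective over $G$, by combining a compactness argument
with Chouinard's theorem \cite{Ch} on elementary Abelian subgroups.

Our observation is that the rank formula does not need projectivity over
$G$. It needs only the $\z_p$--rank of the coinvariants. This is an average
of traces, and a trace involves one cyclic group at a time. Serre's theorem
can therefore be replaced by a count of Jordan blocks (Lemma~\ref{trace}).
None of the four theorems above is used, and Neumann's is obtained along the
way.

The proof is in \S\ref{main}. So that no work is left in a citation,
\S\ref{small} derives the one classical fact we need about small open
subgroups from Hilbert's basis and syzygy theorems. The only results about
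$p$-adic Lie groups which we quote are the existence of an open uniform
subgroup and its basic group theoretic properties.

Several of the ideas are borrowed. The passage to a suitable finite quotient
by compactness occurs in \cite{Al}, and the Jordan block count is the
well-known cyclic case of \cite{Ch}. The use of vanishing traces to compare
Euler characteristics is classical for discrete groups
\cite[Chapter IX]{Bro}. So is the step from integral ranks to the absence of
zero divisors; see \cite[\S6]{FL}, where the strategy is credited to Walker
and K.~A.~Brown. The results and methods of \S\ref{small} are those of Lazard
and Serre \cite{La}; compare \cite[Chapter 7]{DDMS} and \cite[\S\S3--4]{FL}.
What we believe to be new is the direct proof of Lemma~\ref{trace} and its
use in place of finite global dimension.

\section{Ranks and Euler Characteristics}

\subsection{$\Lambda(G)$--modules}\label{main}

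Modules are left modules. A Noetherian domain $R$ has a skew field of
fractions, which is flat over $R$.

\begin{headed}{Definition}
The {\em rank} of a finitely generated module $M$ over a Noetherian domain
$R$, with skew field of fractions $K$, is $\rk_R(M)=\dim_K(K\otimes_RM)$.
\end{headed}

If $V$ is an open normal subgroup of $G$, then coset representatives form a
basis of $\Lambda(G)$ over $\Lambda(V)$. The coinvariants
$M_V=\z_p\otimes_{\Lambda(V)}M$ of a $\Lambda(G)$--module form a
$\z_p[G/V]$--module, and $(M_V)_{G/V}=M_G$. The groups $H_i(G,M)$ are the
homology of $(F_\bullet)_G$, where $F_\bullet$ is a resolution of $M$ by
finitely generated free $\Lambda(G)$--modules. We write $\widehat D$ for the
Pontrjagin dual of a discrete $\Lambda(G)$--module $D$.

\begin{thm}[Howson]\label{howson}
Let $G$ be a pro-$p$, $p$-adic Lie group without elements of order $p$. For
every finitely generated $\Lambda(G)$--module $M$,
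\begin{equation}\label{hom}
\rk_{\Lambda(G)}(M)=\sum_{i\gge0}(-1)^i\rk_{\z_p}H_i(G,M).
\end{equation}
For every discrete $\Lambda(G)$--module $D$ with $\widehat D$ finitely
generated,
\begin{equation}\label{cohom}
\rk_{\Lambda(G)}(\widehat D)=\sum_{i\gge0}(-1)^i\cork_{\z_p}H^i(G,D).
\end{equation}
In each sum every term is finite and almost all terms are zero.
\end{thm}

The second formula is the dual of the first. Indeed, duality turns a free
resolution of $\widehat D$ into a coinduced resolution of $D$, and
coinvariants into invariants, so that $H^i(G,D)$ is dual to
$H_i(G,\widehat D)$. We write $\chi(M)$ for the sum in (\ref{hom}), when it
is defined.

The classical fact mentioned in the introduction is the following. It is
proved in \S\ref{small}, and holds whether or not $G$ has torsion.

\begin{prop}\label{U}
A pro-$p$, $p$-adic Lie group has an open normal subgroup $U$ such that
$\Lambda(U)$ is a local Noetherian domain, over which every finitely
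generated module has a finite free resolution.
\end{prop}

The hypothesis on torsion enters only through the next lemma.

\begin{lem}\label{trace}
Let $G$ be a pro-$p$ group without elements of order $p$, and $U$ an open
normal subgroup of index $m$. If a $\Lambda(G)$--module $N$ is free of finite
rank $n$ over $\Lambda(U)$, then $\rk_{\z_p}(N_G)=n/m$.
\end{lem}

\begin{proof}
The set $\{x^m: x\in G\setminus U\}$ is compact and does not contain $1$. It
therefore misses some open normal subgroup $V$ of $G$, which we may take
inside $U$. The $G/V$--module $L=N_V$ is free of rank $n$ over $\z_p[U/V]$.
We claim that every $g\ne1$ in $G/V$ has trace zero on $L$.

Let $q$ be the order of $g$. Put $e=1$ if $g\in U/V$, and $e=m$ otherwise. By
the choice of $V$, the element $g^e$ lies in $U/V$ and is not $1$. Hence
$e<q$, both being powers of $p$, and $L/pL$ is free over the group algebra of
$\langle g^e\rangle$, a group of order $q/e$. Let $s_1,s_2,\ldots\lle q$ be
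the sizes of the Jordan blocks of the nilpotent operator $g-1$ on $L/pL$.
We compute the dimension of the kernel of $(g-1)^e=g^e-1$ on $L/pL$, first
from the blocks and then from freeness:
\[
\sum_j\min(s_j,e)=\frac eq\sum_js_j .
\]
Since $e<q$, we have $\min(s,e)\gge es/q$ for $1\lle s\lle q$, with equality
only for $s=q$. So every block has size $q$, that is, $L/pL$ is free over
$\f[\langle g\rangle]$. Lift a basis to elements $v_j$ of $L$. The $g^iv_j$
with $0\lle i<q$ then form a $\z_p$--basis of $L$, which $g$ permutes without
fixed points. This proves the claim.

As $N_G=L_{G/V}$, averaging the character of $\q_p\otimes L$ gives
\[
\rk_{\z_p}(N_G)=\frac1{|G:V|}\sum_{g\in G/V}\tr(g\mid L)
=\frac{n\,|U:V|}{|G:V|}=\frac nm .
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{howson}.]
Take $U$ as in Proposition~\ref{U}. The ring $\Lambda=\Lambda(G)$ is free of
finite rank over $\Lambda(U)$ on either side, so it is Noetherian. Thus $M$
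has a resolution $F_\bullet$, possibly infinite, by finitely generated free
$\Lambda$--modules, and each $H_i(G,M)$ is finitely generated over $\z_p$.
Put
\[
\rho(M)=\frac{\rk_{\Lambda(U)}(M)}{|G:U|}.
\]
This is non-negative and additive in exact sequences, and $\rho(\Lambda)=1$.

We show that $\chi(M)$ is defined and equal to $\rho(M)$, by induction on the
projective dimension $h$ of $M$ {\em over} $\Lambda(U)$. If $h=0$, then $M$
is free over the local ring $\Lambda(U)$, and the exact complex
$F_\bullet\to M\to0$ splits over that ring. It therefore stays exact when we
take $U$--coinvariants, then tensor with $\q_p$, and then take coinvariants
under the finite group $G/U$. So $H_i(G,M)$ has rank zero for $i>0$, and
$H_0(G,M)$ has rank $\rho(M)$ by Lemma~\ref{trace}. If $h>0$, choose an exact
sequence
\[
0\longrightarrow N\longrightarrow\Lambda^n\longrightarrow M\longrightarrow0 .
\]
Then $N$ has projective dimension $h-1$ over $\Lambda(U)$. By the long exact
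homology sequence, $\chi(M)$ is defined and
$\chi(M)=n-\chi(N)=n-\rho(N)=\rho(M)$.

It remains to identify $\rho$ with the rank. We now know that $\rho$ takes
integer values. A non-zero left ideal $I$ of $\Lambda$ is torsion free over
$\Lambda(U)$, so $0<\rho(I)\lle1$. Hence
\begin{equation}\label{ideal}
\rho(I)=1\qquad\text{and}\qquad\rho(\Lambda/I)=0 .
\end{equation}
If $ba=0$ with $a,b\neq0$, then $\Lambda a$ is a quotient of
$\Lambda/\Lambda b$, contrary to (\ref{ideal}). So $\Lambda$ is a domain and
$r=\rk_\Lambda(M)$ is defined. Finally, $M$ contains a copy of $\Lambda^r$
with torsion quotient $T$. This $T$ is a quotient of a finite direct sum of
modules $\Lambda/I$ with $I\ne0$. By (\ref{ideal}) we have $\rho(T)=0$, and
so $\chi(M)=\rho(M)=r$.
\end{proof}

\begin{headed}{Example}
The claim in Lemma~\ref{trace} concerns traces in characteristic zero, but it
depends on freeness of the lattice. Let $g$ act on $\q_2^4$ as the identity
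on one plane and as a quarter turn on a complementary plane. This space is
free over $\q_2[\langle g^2\rangle]$, and yet $g$ has trace $2$. The Jordan
block count shows that no $g$--stable lattice in it is free over
$\z_2[\langle g^2\rangle]$.
\end{headed}

\begin{headed}{Remark}
For large $i$ the proof shows that $H_i(G,M)$ is finite, which is all that
Theorem~\ref{howson} asserts. It does not show that these groups vanish, and
so is not a new proof of Serre's theorem.
\end{headed}

\subsection{$\Lambda(U)$--modules}\label{small}

We now prove Proposition~\ref{U}. The argument is the usual proof that
Iwasawa algebras are Noetherian, which is needed even to state
Theorem~\ref{howson}. The finite resolutions take one further paragraph.

\begin{headed}{Properties of $p$-adic Lie groups}
A compact $p$-adic Lie group $G$ has an open normal subgroup $P_1$ which is a
uniform pro-$p$ group \cite[Corollary 8.34]{DDMS}. The terms $P_i$ of its
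lower $p$--series are characteristic in $P_1$, and for some $d\gge0$ they
satisfy the following \cite[Definition 4.1, Theorem 3.6 and Proposition
1.16]{DDMS}.
\begin{enumerate}
\item $|P_i:P_{i+1}|=p^d$, and $P_i$ is topologically generated by $d$
elements.
\item $P_{i+1}=\{x^{p^i}:x\in P_1\}$.
\item $[P_i,P_j]\subset P_{i+j}$.
\end{enumerate}
\end{headed}

Take $U=P_2$, with topological generators $u_1,\ldots,u_d$. The $p^n$-th
powers in $U$ form the normal subgroup $U^{p^n}=P_{n+2}$, of index $p^{nd}$,
and $[U,U]\subset U^{p^2}$. Put $R=\Lambda(U)$, $b_0=p$ and $b_i=u_i-1$, and
let $J$ be the kernel of the augmentation $R\to\f$.

The left ideal generated by $b_0,\ldots,b_d$ is compact, and contains $p$ and
the elements $u-1$ for $u$ in a dense subgroup of $U$. It is therefore $J$.
Consequently $J^k$ is generated as a left ideal by the $k$--fold products of
the $b_i$, and is closed. Moreover $J$ has nilpotent image in each of the
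finite rings $(\z/p^n)[U/U^{p^n}]$, whose inverse limit is $R$. So $R$ is
$J$--adically complete and separated. In particular it is local. Write
$\gr R=\bigoplus_kJ^k/J^{k+1}$.

\begin{lem}[Lazard]\label{poly}
The ring $\gr R$ is the polynomial ring over $\f$ on the classes of
$b_0,\ldots,b_d$ in $J/J^2$.
\end{lem}

\begin{proof}
We have seen that these classes generate. If $u\in U$ and $u-1\in J^k$, then
$u^p-1=(u-1)(1+u+\cdots+u^{p-1})\in J^{k+1}$. Hence $u^{p^2}-1\in J^3$ for all
$u\in U$. Since commutators are $p^2$-th powers,
\[
b_ib_j-b_jb_i=u_ju_i\,(u_i^{-1}u_j^{-1}u_iu_j-1)\in J^3\qquad(i,j\gge1).
\]
As $b_0$ is central, $\gr R$ is commutative. Write
$b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$. By successive approximation,
every element of $J^k$ has an expansion
\begin{equation}\label{expand}
\sum_{a+|\alpha|\gge k}c_{a,\alpha}\,p^ab^\alpha,
\qquad c_{a,\alpha}\in\{0,\ldots,p-1\}.
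\end{equation}

Suppose the classes satisfy a non-zero homogeneous relation of degree $k$.
Lifting its coefficients to $\{0,\ldots,p-1\}$ gives an element $y$ of
$J^{k+1}$. Adding an expansion of $-y$ in degrees greater than $k$, we obtain
an expansion of $0$ whose digits are not all zero. Thus
$\sum_\alpha\lambda_\alpha b^\alpha=0$ with $\lambda_\alpha\in\z_p$ not all
zero. As $R$ has no $p$--torsion, we may assume that some $\lambda_\beta$ is
a unit. Choose $n$ with $p^n>\beta_i$ for all $i$, and pass to
$\f[U/U^{p^n}]$. There $b_i^{p^n}=0$, so by (\ref{expand}) the $p^{nd}$
monomials $b^\alpha$ with all $\alpha_i<p^n$ span this algebra. Its dimension
is $p^{nd}$, so they are linearly independent. This contradicts
$\lambda_\beta\not\equiv0\pmod p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{U}.]
Since $\gr R$ is a domain and $\bigcap_kJ^k=0$, the ring $R$ is a domain.

Let $F$ be a free $R$--module on finitely many elements $f_j$, with assigned
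degrees $k_j\gge0$. Filter it by $F_k=\bigoplus_jJ^{k-k_j}f_j$, where $J^i=R$
for $i\lle0$, so that $\gr F$ is a graded free $\gr R$--module. Filter a
submodule $A\subset F$ by $A_k=A\cap F_k$. By Hilbert's basis theorem,
$\gr A\subset\gr F$ is generated by the classes of finitely many elements
$y_j\in A_{l_j}$. Let $F'$ be free on elements of degrees $l_j$, and let
$\pi:F'\to A$ send these to the $y_j$. Then $A_k=\pi(F'_k)+A_{k+1}$ for every
$k$. As $F'$ is complete and $A$ is separated, it follows that
$A_k=\pi(F'_k)$. Taking $k=0$ shows that $A$ is finitely generated. So $R$ is
left Noetherian, and right Noetherian by the symmetry $u\mapsto u^{-1}$.

Put $A'=\ker\pi\subset F'$. Since $\pi(F'_k)=A_k$ for all $k$, the sequence
\[
0\longrightarrow\gr A'\longrightarrow\gr F'\longrightarrow\gr A
\longrightarrow0
\]
is exact. Repeating the construction with $A'\subset F'$, and so on, builds a
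free resolution of $A$ together with a graded free resolution of $\gr A$.
Hilbert's syzygy theorem says that, over a polynomial ring in $d+1$ variables
over a field, the $(d+1)$-st syzygy in any such graded resolution is graded
free. At that stage choose the $y_j$ to lift a basis. The next kernel then has
zero associated graded module, and so is zero. Thus $A$ has a finite free
resolution. Every finitely generated $R$--module has the form $F/A$, and so
has one too.
\end{proof}

\end{document}
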